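\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Failure of scattering in $\Sigma$ for the defocusing NLS]
{\bf Failure of scattering in $\Sigma$ for the defocusing $L^2$-subcritical nonlinear Schr\"odinger equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solutions of the defocusing equation $iu_t+\Delta u=|u|^pu$ with data in $\Sigma=H^1\cap L^2(|x|^2dx)$ are asymptotically free in $H^1(\R^n)$ for all $\frac2n<p<\frac4n$. We prove that for $n\geq3$ and $\frac2n<p<\frac4{n+2}$ there is nevertheless no scattering theory in $\Sigma$, even for small data. For generic data in $\Sigma$ the asymptotic state is not in $\Sigma$, and a generic element of $\Sigma$ is not the asymptotic state of any solution with data in $\Sigma$. Thus the exponent $\frac4{n+2}$ of Cazenave and Weissler is sharp. The proof of the first statement combines an interaction Morawetz estimate on the circle with a superposition of many rescaled solutions.
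\end{abstract}
\maketitle

\section{Introduction}

We consider the large time behavior of solutions to
\begin{align}
&iu_t+\Delta u-|u|^pu=0,\qquad x\in\R^n,\ t\in\R,\label{ivp}\\
&u(0,x)=u_0(x)\in\Sigma^s,\qquad n\geq3.\label{data}
\end{align}
Here $\Sigma^s=H^s(\R^n)\cap L^2(\R^n,|x|^{2s}dx)$ with $0\le s\le1$, and $\Sigma=\Sigma^1$ is the space of data with finite energy and finite variance.

We say that a global solution scatters in a space $X$ if $e^{-it\Delta}u(t)$ has limits $u_\pm$ in $X$ as $t\to\pm\infty$. The functions $u_\pm$ are its asymptotic states. A scattering theory in $X$ consists of two statements. Asymptotic completeness asserts that all solutions with data in $X$ scatter in $X$. Existence of the wave operators requires every element of $X$ to be the asymptotic state of such a solution.

Let us recall what is known. For the $L^2$-critical power $p=\frac4n$, De Silva, Pavlovi\'c, Staffilani and Tzirakis \cite{dpst} obtained global solutions below the energy space, with bounds that grow polynomially in time. Dodson \cite{do} then proved global well-posedness and scattering in $L^2$, from which scattering in each $\Sigma^s$ follows by persistence of regularity. For recent progress on rough data when $p>\frac4n$, see \cite{mmsz,sz}.

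When $p<\frac4n$ all $L^2$ solutions are global \cite{ts2}, and the question is whether they scatter. For $p\le\frac2n$ they do not \cite{st,ba}. For $\frac2n<p<\frac4n$ and $u_0\in\Sigma$, Tsutsumi and Yajima \cite{ty} proved in 1984 that the solution scatters in $L^2$. Burq, Georgiev, Tzvetkov and Visciglia \cite{bgtv} improved the convergence to $H^1$. Scattering in $\Sigma$ itself is known when $p$ is energy subcritical and at least the Strauss exponent
$$p_n=\frac{2-n+\sqrt{n^2+12n+4}}{2n},$$
see \cite{gv,ts1,cw,no}. Cazenave and Weissler \cite{cw} showed that, in the larger range $p>\frac4{n+2}$, the wave operators exist in $\Sigma$ and small solutions scatter in $\Sigma$.

Below $\frac4{n+2}$ there are positive results for more rapidly decaying or specially chosen data \cite{gov,no,cn}. Moreover, Nakanishi \cite{na} showed that every function in $H^1$ is the asymptotic state of an $H^1$ solution. Whether the theory in $\Sigma$ extends to all $p>\frac2n$ has remained open; see \cite[Chapter 7]{ca} and \cite{bgtv}. With the focusing sign it cannot, since for $p<\frac4{n+2}$ there are standing waves that are arbitrarily small in $\Sigma$. The defocusing equation has no such obstruction. The closest negative result that we know is due to Lee \cite{le}, and concerns the smoothness of the scattering maps in the $L^2$ topology.

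In this paper we answer the question in the negative. Both halves of the scattering theory break down below $\frac4{n+2}$.

\begin{thm}\label{main}
Let $n\geq3$ and $\frac2n<p<\frac4{n+2}$.
\begin{enumerate}
\item[(i)] For all $u_0$ in a dense $G_\delta$ subset of $\Sigma$, the solution of \eqref{ivp}-\eqref{data} satisfies
$$xu_\pm\notin L^2(\R^n),\qquad \lim_{t\to\pm\infty}\|xe^{-it\Delta}u(t)\|_{L^2}=\infty .$$
\item[(ii)] There is a dense $G_\delta$ subset of $\Sigma$ which contains no asymptotic state of a solution with data in $\Sigma$.
\end{enumerate}
In both statements the asymptotic states are understood as limits in $L^2$.
\end{thm}

The first part extends below the energy space. For the powers in the next theorem, $e^{-it\Delta}u(t)$ has weak limits in $L^2$ for every $u_0\in L^2$ (see Lemma \ref{limit}), and we still call them $u_\pm$.

\begin{thm}\label{rough}
Let $n\geq3$, $\frac12<s\le1$ and $\frac2n<p<\frac4{n+2s}$. For all $u_0$ in a dense $G_\delta$ subset of $\Sigma^s$ we have $u_\pm\notin\Sigma^s$, and hence $\|e^{-it\Delta}u(t)\|_{\Sigma^s}\to\infty$ as $t\to\pm\infty$.
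\end{thm}

Since these sets are dense, they contain arbitrarily small functions. So the exponent $\frac4{n+2}$ cannot be lowered in either of the two results of \cite{cw}. When $n=3$, Theorem \ref{rough} applies, for a suitable $s$, to every $p$ between $\frac23$ and $p_3=1$. We do not settle asymptotic completeness in $\Sigma$ for large data when $\frac4{n+2}\le p<p_n$, an interval of length $O(n^{-3})$. Nor do we treat $0\le s\le\frac12$.

We now describe the proofs. As in \cite{ty,cw}, the pseudo-conformal transformation turns \eqref{ivp} into
\begin{equation}\label{lens}
iv_\tau+\Delta v=\tau^{-a}|v|^pv,\qquad a=2-\tfrac{np}2\in(0,1),
\end{equation}
where $t=0$ corresponds to $\tau=1$ and $t=+\infty$ to $\tau=0$. For Theorem \ref{rough} we have to show that the limit $v_+$ of $v$ at $\tau=0$ is generically not in $H^s$. The scaling of \eqref{lens} preserves the norm of $\dot H^{s_p}$, where
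$$s_p=\tfrac2p-\tfrac n2,$$
and our hypothesis says that $s<s_p$. This suggests norm inflation in the sense of Christ, Colliander and Tao \cite{cct}. Their construction does not apply, however, because \eqref{lens} is well posed on every interval $[\tau_1,1]$ with $\tau_1>0$. The growth has to take place as $\tau\to0$, long after the data have dispersed.

The first ingredient is a mechanism for this growth. We solve \eqref{lens} on the circle, starting from a multiple of $\sin x$ at a large time $T$. As $\tau$ decreases the repulsion becomes stronger, and an interaction Morawetz estimate shows that $|v|$ becomes almost constant. But $v$ is odd, so it vanishes at $x=0$. It must therefore develop a sharp transition there. After cutting off, we obtain solutions $B$ on $\R^n$ for which the ratio
\begin{equation}\label{ratio}
\|B_+\|_{\dot H^s}\Big/\sup_{\tau\geq T}\|B(\tau)\|_{H^1}
\end{equation}
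is as large as we wish.

The second ingredient is a way of inserting $B$ into an arbitrary solution. We add to the data about $\lambda^{2s-2s_p}$ free waves, each of which focuses into a copy of $B$ of width $\lambda\ll1$. The foci are placed at distance about $\lambda^{-1}$ from the origin. No stability theory up to $\tau=0$ is available for the solution as a whole. However, the a priori bound $\|\nabla v(\tau)\|_{L^2}\lesssim\tau^{-a/2}$ is integrable, so little mass can travel to the foci, and most of the copies evolve undisturbed. Baire's theorem then gives Theorem \ref{rough}. The passage from norm inflation to a dense $G_\delta$ set of bad data is modeled on \cite{sut,cg}.

For Theorem \ref{main}(ii) we place a thin dense slab in the final state. Its pressure makes it expand quickly, and a convexity argument shows that the expansion persists until $\tau=1$. This is incompatible with a bound on $v(1)$ in $\Sigma$.

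The paper is organized in the following way. Section 2 contains notation, the reduction to \eqref{lens} and the Morawetz identities. Section 3 contains three stability estimates. In Section 4 we show that \eqref{ratio} is unbounded. Theorem \ref{rough} and Theorem \ref{main}(i) are proved in Section 5, and Theorem \ref{main}(ii) in Section 6.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n,p,s$. Further dependence is indicated explicitly. From now on
$$n\geq3,\qquad \tfrac12<s\le1,\qquad \tfrac2n<p<\tfrac4{n+2s},$$
so that $p<1$, $0<a<1$ and $s<s_p<\frac n2$.

\subsection{Norms and Strichartz estimates}
We abbreviate $\|f\|_{L^r}$ by $\|f\|_r$ and set $\langle f,g\rangle=\mathrm{Re}\int f\bar g$. The circle $\T=\R/2\pi\Z$ carries the measure $dx/2\pi$. The spaces $\Sigma^s$ are the interpolation spaces between $L^2$ and $\Sigma$. In particular
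\begin{equation}\label{interp}
\|f\|_{\Sigma^s}\lesssim\|f\|_2^{1-s}\|f\|_\Sigma^s .
\end{equation}
On $\R^n$ and on $\T$ we define
$$D_\theta f=f(\cdot+\theta)-f,\qquad [f]_s=\sup_{\theta\ne0}|\theta|^{-s}\|D_\theta f\|_2 .$$
By Plancherel's theorem $[f]_s\lesssim\|f\|_{\dot H^s}$, and $\|f\|_2+[f]_s$ controls $\|f\|_{H^{s'}}$ for each $s'<s$.

We need only one nontrivial admissible pair, $(q,r)=(\frac8{np},\frac4{2-p})$. The Strichartz estimate \cite{ca,kt} states that if $iw_\tau+\Delta w=G_1+G_2$ on $J\times\R^n$ and $\tau_0\in J$, then
\begin{equation}\label{str}
\|w\|_{L^\infty L^2}+\|w\|_{L^qL^r}\lesssim\|w(\tau_0)\|_2+\|G_1\|_{L^{q'}L^{r'}}+\|G_2\|_{L^1L^2}.
\end{equation}

\subsection{Nonlinearity}
Let $F(z)=|z|^pz$. We have $|F(z)-F(w)|\lesssim(|z|^p+|w|^p)|z-w|$. Since $\frac1{r'}=\frac p2+\frac1r$ and $\frac1{q'}=\frac a2+\frac1q$, H\"older's inequality gives
\begin{equation}\label{holder}
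\big\|\tau^{-a}|Z|^pw\big\|_{L^{q'}L^{r'}}\le\Big(\int_J\frac{d\tau}{\tau^2}\Big)^{a/2}\|Z\|^p_{L^\infty L^2}\|w\|_{L^qL^r}.
\end{equation}
We also use the following variant of an inequality of Cazenave and Haraux \cite{ch}:
\begin{equation}\label{im}
\big|\mathrm{Im}\big[(F(b+z)-F(b))\bar z\big]\big|\le|b|^p|z|^2,\qquad b,z\in\C .
\end{equation}
Indeed, the imaginary part equals $(|b+z|^p-|b|^p)\,\mathrm{Im}(b\bar z)$, and $|t^p-1|\le|t-1|$ for $t\geq0$ because $p<1$.

\subsection{The pseudo-conformal transformation}
If
$$u(t,x)=(1+t)^{-\frac n2}e^{\frac{i|x|^2}{4(1+t)}}\,\overline v\Big(\frac1{1+t},\frac x{1+t}\Big),$$
then $u$ solves \eqref{ivp} for $t\geq0$ exactly when $v(\tau,y)$ solves \eqref{lens} for $0<\tau\le1$. Put $\mathcal Cf=e^{i|x|^2/4}\bar f$. The transformation maps free solutions to free solutions, and so
\begin{equation}\label{dict}
u_0=\mathcal Cv(1),\qquad e^{-it\Delta}u(t)=\mathcal Ce^{i(1-\tau)\Delta}v(\tau),\qquad\tau=\tfrac1{1+t}.
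\end{equation}
Both $\mathcal C$ and $e^{i\Delta}$ are real linear automorphisms of $L^2$ and $\Sigma$, hence of $\Sigma^s$. Equation \eqref{lens} is invariant under translations in $y$ and under
\begin{equation}\label{scale}
v\mapsto\lambda^{s_p-\frac n2}v(\tau/\lambda^2,y/\lambda),
\end{equation}
which multiplies the $L^2$ norm by $\lambda^{s_p}$.

The coefficient $\tau^{-a}$ is smooth on $(0,\infty)$, and the usual subcritical Cauchy theory applies there \cite{ca,cw,ts2}. Data in $L^2(\R^n)$ at a positive time give a unique solution in $C((0,\infty);L^2)\cap L^q_{loc}L^r$. It has constant $L^2$ norm and depends continuously on the data on compact time intervals. The spaces $H^1$ and $\Sigma$ are preserved. The equation is also globally well posed for $\tau>0$ in $H^1(\T)$ and $H^1(\R)$. In all cases $H^1$ solutions satisfy
\begin{align}
\frac d{d\tau}\Big(\frac12\|\nabla v\|_2^2+\frac{\tau^{-a}}{p+2}\|v\|_{p+2}^{p+2}\Big)&=-\frac{a\tau^{-a-1}}{p+2}\|v\|_{p+2}^{p+2},\label{en1}\\
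\frac d{d\tau}\Big(\frac{\tau^a}2\|\nabla v\|_2^2+\frac1{p+2}\|v\|_{p+2}^{p+2}\Big)&=\frac a2\tau^{a-1}\|\nabla v\|_2^2.\label{en2}
\end{align}
By \eqref{en2} and the Gagliardo--Nirenberg inequality, if $\|v(1)\|_2\le M$ then
\begin{equation}\label{apriori}
\|\nabla v(\tau)\|_2\le C(M)\big(1+\|\nabla v(1)\|_2\big)\tau^{-a/2},\qquad0<\tau\le1 .
\end{equation}
Solutions in $\Sigma$, as well as free solutions in $\Sigma$, also satisfy
\begin{equation}\label{moment}
\Big|\frac d{d\tau}\|yv\|_2\Big|\le2\|\nabla v\|_2 .
\end{equation}
The last part of the next lemma is the argument of \cite{ty}.

\begin{lem}\label{limit}
Every solution $v$ of \eqref{lens} as above has a weak limit $v_+$ in $L^2$ as $\tau\to0$. If $\varphi$ is a test function and $\|v(\tau)\|_{L^2(\mathrm{supp}\,\varphi)}\le M$ for $0<\tau\le T_0$, then
\begin{equation}\label{weak}
|\langle v(T_0)-v_+,\varphi\rangle|\le T_0M\|\Delta\varphi\|_2+\frac{T_0^{1-a}}{1-a}M^{1+p}\|\varphi\|_{\frac2{1-p}} .
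\end{equation}
The map $v(1)\mapsto\langle v_+,\varphi\rangle$ is continuous on $L^2(\R^n)$. For $H^1$ solutions, $v(\tau)\to v_+$ strongly in $L^2$.
\end{lem}

\begin{proof}
By the equation and H\"older's inequality,
$$\Big|\frac d{d\tau}\langle v,\varphi\rangle\Big|\le M\|\Delta\varphi\|_2+\tau^{-a}M^{1+p}\|\varphi\|_{\frac2{1-p}}.$$
This gives the weak limit and \eqref{weak}. By \eqref{weak}, $\langle v_+,\varphi\rangle$ is a locally uniform limit of continuous functions of $v(1)$.

For an $H^1$ solution, $\tau^{a/2}\|\nabla v\|_2$ and $\|v\|_{p+2}$ are bounded on $(0,1]$ by \eqref{en2}. Testing the equation on $(0,\tau]$ against the fixed function $v(\tau)$, we get
$$|\langle v(\tau)-v_+,v(\tau)\rangle|\le C(v)\int_0^\tau\big(\sigma^{-a/2}\tau^{-a/2}+\sigma^{-a}\big)d\sigma\le C(v)\tau^{1-a}.$$
Letting $\tau\to0$ gives $\|v_+\|_2=\|v(1)\|_2$, so the convergence is strong.
\end{proof}

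In view of \eqref{dict},
\begin{equation}\label{dict2}
u_+=\mathcal Ce^{i\Delta}v_+ .
\end{equation}

\subsection{Morawetz estimates}
Let $v$ be an $H^1$ solution of $iv_\tau+v_{xx}=g(\tau)F(v)$ in one space dimension, with $g\geq0$. Put $\rho=|v|^2$ and $j=\mathrm{Im}(\bar vv_x)$. In the sense of distributions,
\begin{equation}\label{cons}
\rho_\tau+2j_x=0,\qquad j_\tau+\partial_x\Big(2|v_x|^2-\frac12\rho_{xx}+\frac p{p+2}g\rho^{1+\frac p2}\Big)=0 .
\end{equation}
On $\R^n$ the same identities hold with $x=y_1$, after integration in the other variables. Hence for a solution in $\Sigma$, and a smooth weight $\Psi(\tau,x)$ whose derivatives are bounded on compact time intervals,
\begin{align*}
\frac{d^2}{d\tau^2}\int\Psi\rho=&\int\big(\Psi_{\tau\tau}\rho+4\Psi_{\tau x}j+4\Psi_{xx}|v_x|^2\big)\\
&+\int\Big(\frac{2p}{p+2}g\Psi_{xx}\rho^{1+\frac p2}-\Psi_{xxxx}\rho\Big).
\end{align*}
Since $j^2\le\rho|v_x|^2$, the first integral is nonnegative if $\Psi$ is jointly convex in $(\tau,x)$. In that case
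\begin{equation}\label{virial}
\frac{d^2}{d\tau^2}\int\Psi\rho\geq\frac{2p}{p+2}g\int\Psi_{xx}\rho^{1+\frac p2}-\int\Psi_{xxxx}\rho .
\end{equation}
Weights of this kind are standard in propagation estimates; see \cite{gr}.

Interaction Morawetz estimates were introduced in \cite{ckstt}. The following is a periodic form of the one dimensional estimate of \cite{cgt,pv}.

\begin{lem}\label{mor}
Let $h\in C(J;H^1(\T))$ be an odd solution of $ih_\tau+h_{xx}=gF(h)$ on a compact interval $J$, with $\|h\|_2=1$. Then
$$\int_Jg(\tau)\int_\T(|h|^2-1)^2\,d\tau\lesssim\int_J\|h_x\|_2^2\,d\tau+\sup_J\|h_x\|_2 .$$
\end{lem}

\begin{proof}
Let $m$ be the primitive of $\rho-1$ with mean zero, so that $|m|\lesssim1$. Since $j$ is odd it has mean zero, and \eqref{cons} gives $m_\tau=-2j$. We have $m\in CH^2\cap C^1L^2$ and $j\in CL^2\cap C^1H^{-2}$, so $\int mj$ may be differentiated. Using $\rho|h_x|^2-j^2=\frac14\rho_x^2$ and $\int(\rho-1)=0$, we find
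\begin{align*}
\frac d{d\tau}\int mj&=-2\int j^2+\int(\rho-1)\Big(2|h_x|^2-\frac12\rho_{xx}+\frac p{p+2}g\rho^{1+\frac p2}\Big)\\
&=\int\rho_x^2-2\|h_x\|_2^2+\frac p{p+2}g\int(\rho-1)(\rho^{1+\frac p2}-1).
\end{align*}
The last integrand is at least $(\rho-1)^2$, and $|\int mj|\lesssim\|h_x\|_2$. We conclude by integrating over $J$.
\end{proof}

\section{The main estimates for the transformed equation}

Our first estimate compares an arbitrary solution with a bounded approximate solution. The constant depends only on the latter.

\begin{lem}\label{ws}
Let $V$ be an $H^1$ solution of \eqref{lens} on $\R^n$, and let $J\subset(0,\infty)$ be a compact interval. Let $b\in C(J;H^1)$ be bounded and satisfy $ib_\tau+\Delta b=\tau^{-a}F(b)+e$. Let $\omega(y)$ be Lipschitz, with $0\le\omega\le1$. Then for all $\tau,\tau'\in J$,
$$\|\omega(V-b)(\tau)\|_2\le\exp(\Gamma)\Big(\|\omega(V-b)(\tau')\|_2+\int_J\big(\|e\|_2+2\|\nabla\omega\cdot\nabla(V-b)\|_2\big)\Big),$$
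where $\Gamma=\int_J\sigma^{-a}\|b(\sigma)\|_\infty^p\,d\sigma$.
\end{lem}

\begin{proof}
With $d=V-b$ we have
$$\frac12\frac d{d\tau}\|\omega d\|_2^2=2\,\mathrm{Im}\int\omega\bar d\,\nabla\omega\cdot\nabla d+\mathrm{Im}\int\omega^2\bar d\,\big(\tau^{-a}(F(b+d)-F(b))-e\big).$$
Now apply \eqref{im} and Gronwall's inequality.
\end{proof}

The second estimate needs no pointwise bounds. It degenerates at $\tau=0$, but it is uniform as $\tau\to\infty$.

\begin{lem}\label{stab}
Let $B$ be a solution of \eqref{lens} on $\R^n$ with $\|B\|_2\le M$. Then the limit
$$B_\infty=\lim_{\tau\to\infty}e^{-i\tau\Delta}B(\tau)$$
exists in $L^2$. Moreover, let $T_0>0$, let $J\subset[T_0,\infty)$ be a compact interval, and let $W\in C(J;H^1)$ satisfy
$$iW_\tau+\Delta W=\tau^{-a}(F(W)+G)+e,\qquad|G|\le|Z|^p|W|,$$
with $\|W\|_{L^\infty L^2},\|Z\|_{L^\infty L^2}\le M$. Then for any $\tau'\in J$,
$$\|W-B\|_{L^\infty L^2}\le C(M,T_0)\big(\|(W-B)(\tau')\|_2+\|Z\|_{L^\infty L^2}^p+\|e\|_{L^1L^2}\big).$$
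\end{lem}

\begin{proof}
Split $[T_0,\infty)$ into $C(M,T_0)$ intervals on each of which $M^p(\int\tau^{-2}d\tau)^{a/2}$ is small. By \eqref{str} and \eqref{holder}, $\|B\|_{L^qL^r}\lesssim M$ on each of them. Hence $\tau^{-a}F(B)\in L^{q'}([T_0,\infty);L^{r'})$, and the limit exists.

For the second claim, we note that
$$|F(W)+G-F(B)|\lesssim(|W|^p+|B|^p+|Z|^p)|W-B|+|Z|^p|B|.$$
We apply \eqref{str} and \eqref{holder} to $W-B$ on the part of $J$ in each interval, starting from $\tau'$, and absorb the first term.
\end{proof}

Combining the two lemmas, we obtain a statement that involves only one ball. It is important that the constants depend neither on $T_1$ nor on the size of $U$ outside the ball.

\begin{prop}\label{local}
Let $B$ and $U$ be $H^1$ solutions of \eqref{lens} on $\R^n$. Let $0<T_0<T_1$, $R>0$, $0<\epsilon\le1$ and $\Omega=\{|y|<4R\}$. Assume that $\|B(T_1)\|_{L^2(|y|>R)}\le\epsilon$ and
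\begin{equation}\label{hyp}
\|(U-B)(T_1)\|_{L^2(\Omega)}+\int_0^{T_1}\Big(\frac{\|\nabla U\|_{L^2(\Omega)}}R+\frac{\|U\|_{L^2(\Omega)}}{R^2}\Big)d\tau\le\epsilon .
\end{equation}
Then, with $C_0=C_0(n)$ and $C_1=C_1(\|B\|_2,T_0)$,
\begin{align}
\sup_{0<\tau\le T_1}\|U(\tau)\|_{L^2(|y|<2R)}&\le\|B\|_2+C_0\epsilon,\label{loc1}\\
\|(U-B)(T_0)\|_{L^2(|y|<2R)}&\le C_1\epsilon^p.\label{loc2}
\end{align}
\end{prop}

\begin{proof}
We use two smooth cutoffs at scale $R$, with values in $[0,1]$. The first, $\chi$, equals $1$ for $|y|\le2R$ and vanishes for $|y|\geq3R$. The second, $\tilde\chi$, equals $1$ for $2R\le|y|\le3R$ and is supported in $R<|y|<4R$. By assumption,
$$\|\chi U(T_1)-B(T_1)\|_2\le2\epsilon,\qquad\|\tilde\chi U(T_1)\|_2\le2\epsilon.$$
Lemma \ref{ws} with $b=0$ then gives, for $0<\tau\le T_1$,
$$\|\chi U(\tau)\|_2\le\|B\|_2+C_0\epsilon,\qquad\|\tilde\chi U(\tau)\|_2\le C_0\epsilon .$$
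This proves \eqref{loc1}. The function $W=\chi U$ satisfies the equation in Lemma \ref{stab} with
$$G=(1-\chi^p)|U|^pW,\qquad e=2\nabla\chi\cdot\nabla U+U\Delta\chi.$$
We may take $Z=\tilde\chi U$, and $\|e\|_{L^1L^2}\lesssim\epsilon$ by \eqref{hyp}. Lemma \ref{stab} on $[T_0,T_1]$ gives \eqref{loc2}.
\end{proof}

\section{Amplification of the asymptotic state}

In this section we prove that the ratio \eqref{ratio} is unbounded. We begin on the circle. For $T\geq4$ let $h=h^T$ solve
\begin{equation}\label{per}
ih_\tau+h_{xx}=gF(h),\qquad g=(T/\tau)^a,\qquad h(T,x)=\sqrt2\sin x .
\end{equation}
Then $h$ is odd and $\|h\|_2=1$. Since $T^{a/p}h$ solves \eqref{lens}, $h$ has a strong limit $h_+^T$ in $L^2(\T)$ as $\tau\to0$.

\begin{lem}\label{circle}
We have $[h_+^T]_s\to\infty$ as $T\to\infty$.
\end{lem}

\begin{proof}
Let $\rho=|h|^2$ and $\Pi=\int\rho^{1+\frac p2}-1$. By Jensen's inequality and the bound $\rho^{p/2}\le1+\frac p2(\rho-1)$,
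\begin{equation}\label{pi}
0\le\Pi\le\frac p2\int(\rho-1)^2 .
\end{equation}
Identity \eqref{en2} takes the form
$$\mathcal E'=\frac a{2\tau}\,\frac{\|h_x\|_2^2}g,\qquad\mathcal E=\frac{\|h_x\|_2^2}{2g}+\frac\Pi{p+2}.$$
Thus $\mathcal E$ is nonnegative and nondecreasing, and $\mathcal E(T)$ does not depend on $T$. It follows that
$$\|h_x\|_2^2\lesssim g\quad\text{on }(0,T],\qquad\int_1^T\frac{\|h_x\|_2^2}g\,\frac{d\tau}\tau\lesssim1 .$$
By the pigeonhole principle there is an interval $J=[\tau_0,2\tau_0]\subset[1,T]$ with
$$\frac1{\tau_0}\int_J\frac{\|h_x\|_2^2}g\,d\tau\lesssim\frac1{\log T}.$$
We apply Lemma \ref{mor} on $J$ and divide by $\tau_0g(\tau_0)$. Using \eqref{pi} and $\tau_0g(\tau_0)^{1/2}\geq T^{a/2}$, we obtain
$$\frac1{\tau_0}\int_J\Pi\,d\tau\lesssim\frac1{\log T}+T^{-a/2}.$$
Hence the average of $\mathcal E$ over $J$ is $O(1/\log T)$. By monotonicity, $\mathcal E(\tau)\lesssim1/\log T$ for all $\tau\le1$. Letting $\tau\to0$ and using Fatou's lemma, we get
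\begin{equation}\label{flat}
\int|h_+^T|^2=1,\qquad\int|h_+^T|^{p+2}\le1+\frac C{\log T}.
\end{equation}

Suppose that $[h_+^T]_s$ stays bounded along a sequence $T\to\infty$. As $s>\frac12$, a subsequence converges uniformly to a continuous odd function $H$. By \eqref{flat}, $\int|H|^2=1$ and $\int|H|^{p+2}\le1$. The equality case of Jensen's inequality gives $|H|\equiv1$, which contradicts $H(0)=0$.
\end{proof}

\begin{prop}\label{amp}
For every $A>0$ there is an $H^1$ solution $B$ of \eqref{lens} on $(0,\infty)\times\R^n$ such that $B_\infty\in H^1$ and
$$[B_+]_s>A\|B_\infty\|_{H^1}>0 .$$
\end{prop}

\begin{proof}
Let $A'$ be a large multiple of $A$. By Lemma \ref{circle} we can fix $T$, a number $\theta\ne0$ and a trigonometric polynomial $\phi$ such that
$$\|\phi\|_{L^2(\T)}=1,\qquad\langle D_\theta h_+^T,\phi\rangle>3A'|\theta|^s .$$
Put $\kappa=T^{a/p}$. For $L$ large let $\zeta$ be a cutoff which equals $1$ on $[-L,L]^n$, vanishes outside $[-L-1,L+1]^n$, and has derivatives bounded uniformly in $L$. Define
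$$b(\tau,y)=\kappa\zeta(y)h(\tau,y_1),\qquad\varphi(y)=\zeta(y)\phi(y_1),$$
and let $B$ be the solution with $B(T)=b(T)$. We identify $\theta$ with $(\theta,0,\dots,0)$.

Since $T^{-a}\kappa^p=1$, the mass of $B$ and the energy in \eqref{en1} at time $T$ are both $O(\kappa^2L^n)$. By \eqref{en1}, $\|B(\tau)\|_{H^1}\lesssim\kappa L^{n/2}$ for $\tau\geq T$. Hence
\begin{equation}\label{in}
0<\|B_\infty\|_{H^1}\lesssim\kappa L^{n/2},
\end{equation}
with a constant independent of $T$ and $L$.

For $0<T_0<1$, estimate \eqref{weak} with the test function $D_{-\theta}\varphi$ gives
$$|\langle D_\theta(B_+-B(T_0)),\varphi\rangle|\le C(T,\phi)\,T_0^{1-a}L^n .$$
We fix $T_0$, independently of $L$, so small that the right side is at most $A'|\theta|^s\kappa(2L)^n$, and also $\langle D_\theta h(T_0),\phi\rangle>3A'|\theta|^s$.

On $[T_0,T]$ the function $h$ is bounded in $H^1(\T)$, hence in $L^\infty$. The function $b$ solves \eqref{lens} up to the error
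$$e=2\kappa\,\partial_1\zeta\,h_x+\kappa h\Delta\zeta+\tau^{-a}(\zeta-\zeta^{1+p})F(\kappa h),$$
which is supported between the two cubes. Lemma \ref{ws} with $\omega=1$ therefore gives
$$\|B(T_0)-b(T_0)\|_2\le C(T,T_0)L^{\frac{n-1}2}.$$
By periodicity, it follows that as $L\to\infty$
$$(2L)^{-n}\langle D_\theta B(T_0),\varphi\rangle\to\kappa\langle D_\theta h(T_0),\phi\rangle,\qquad(2L)^{-n}\|\varphi\|_2^2\to1 .$$
For large $L$ we conclude that $\|D_\theta B_+\|_2\geq A'|\theta|^s\kappa(2L)^{n/2}$. Together with \eqref{in}, this proves the proposition.
\end{proof}

\section{Failure of asymptotic completeness}

We now show that the amplification occurs near every solution.

\begin{prop}\label{infl}
Let $v$ solve \eqref{lens} with $v(1)\in\Sigma$, and let $A,\delta>0$. Then there is a solution $V$ with $V(1)\in\Sigma$ such that
$$\|V(1)-v(1)\|_{\Sigma^s}\lesssim\delta,\qquad[V_+]_s\geq\tfrac14A\delta .$$
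\end{prop}

\begin{proof}
We divide the argument into five steps.

\medskip\noindent\textbf{Step 1: choice of the parameters.}
Take $B$ from Proposition \ref{amp}, and let $N=\|B_\infty\|_{H^1}$. Then $\|B\|_2\le N$. Choose $\theta\in\R^n\setminus\{0\}$ and $\varphi\in C_c^\infty(\R^n)$ with
$$\|\varphi\|_2=1,\qquad\langle D_\theta B_+,\varphi\rangle>2\gamma,\qquad\gamma:=\tfrac12AN|\theta|^s .$$
Fix $T_0>0$ so small that the right side of \eqref{weak}, with test function $D_{-\theta}\varphi$ and $M=N+1$, is at most $\gamma/3$. Then fix $\epsilon\in(0,1]$ so that the constants of Proposition \ref{local} satisfy $C_0\epsilon\le1$ and $2C_1\epsilon^p\le\gamma/3$.

Suppose that $U$ satisfies the assumptions of Proposition \ref{local}, and that $D_{-\theta}\varphi$ is supported in $\{|y|<2R\}$. By \eqref{weak}, \eqref{loc1} and \eqref{loc2}, each of the functions
$$U_+-U(T_0),\qquad U(T_0)-B(T_0),\qquad B(T_0)-B_+$$
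has inner product with $D_{-\theta}\varphi$ of size at most $\gamma/3$. Therefore
\begin{equation}\label{good}
\langle D_\theta U_+,\varphi\rangle\geq\gamma .
\end{equation}

Finally, fix a Schwartz function $\psi$ with $\|\psi\|_{H^1}\le2N$ and $\|\psi-B_\infty\|_2\le\epsilon/16$. By Lemma \ref{stab}, for all sufficiently large $T_1>\max(1,T_0)$,
\begin{equation}\label{free}
\|e^{iT_1\Delta}\psi-B(T_1)\|_2\le\epsilon/8 .
\end{equation}
We shall later choose $T_1$ large and $\tau_1\in(0,1)$ small, and then let $\lambda\to0$. In the rest of the proof $C_*$ denotes constants that may depend on $v,\delta,N,\psi$, but not on $T_1,\tau_1,\lambda$. The notation $o(\cdot)$ refers to the limit $\lambda\to0$ with all other parameters fixed.

\medskip\noindent\textbf{Step 2: the perturbation.}
Let
$$K=\big\lfloor\delta^2N^{-2}\lambda^{2s-2s_p}\big\rfloor,\qquad\mu=K^{1/2}\lambda^{s_p}.$$
Since $0<s_p-s<\frac n2$, we have
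\begin{equation}\label{mu}
K\to\infty,\qquad K=o(\lambda^{-n}),\qquad\mu\lambda^{-s}\to\delta/N .
\end{equation}
So we can pick distinct points $y^1,\dots,y^K\in\Z^n$ with $\lambda^{-1}\le|y^k|\le2\lambda^{-1}$. Define the free solution
$$w(\tau,y)=\lambda^{s_p-\frac n2}\sum_{k=1}^K\big(e^{i\lambda^{-2}\tau\Delta}\psi\big)\Big(\frac{y-y^k}\lambda\Big),$$
and let $V$ be the solution of \eqref{lens} with $V(1)=v(1)+w(1)$.

At $\tau=0$ the summands are Schwartz bumps of width $\lambda$, with centers at least $1$ apart. Their overlaps are smaller than any power of $\lambda$. Thus, for small $\lambda$,
$$\|w\|_2\lesssim N\mu,\qquad\|\nabla w\|_2+\|yw(0)\|_2\lesssim N\mu/\lambda .$$
By \eqref{moment}, \eqref{interp} and \eqref{mu} we get $\|w(1)\|_{\Sigma^s}\lesssim N\mu\lambda^{-s}\lesssim\delta$, which is the first assertion. In addition, \eqref{apriori} gives
\begin{equation}\label{grad}
\|V(\tau)\|_{H^1}+\|\nabla w\|_2\le C_*\mu\lambda^{-1}\tau^{-a/2},\qquad0<\tau\le1 .
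\end{equation}
Here we used that $\lambda\le C_*\mu$, since $s\le1$.

Next we bound $w$ pointwise. For $\sigma\geq1$,
$$|e^{i\sigma\Delta}\psi(z)|\le C_*\sigma^{-n/2}(1+|z|/\sigma)^{-n-1}.$$
Let $\tau\geq\lambda^2$ and $\ell=\tau/\lambda$. Summing over the lattice points $y^k$, we obtain
\begin{equation}\label{sup}
\|w(\tau)\|_\infty\le C_*\lambda^{s_p}\ell^{-n/2}\min(K,1+\ell^n).
\end{equation}
This has two consequences. First, by \eqref{mu},
\begin{equation}\label{sup1}
\sup_{\tau_1\le\tau\le1}\|w(\tau)\|_\infty\le C_*\mu(K\lambda^n)^{1/2}\tau_1^{-n/2}=o(\mu).
\end{equation}
Second, $\min(K,1+\ell^n)\le1+K^{1/2}\ell^{n/2}$, so the right side of \eqref{sup} is at most $C_*(\lambda^{s_p}\ell^{-n/2}+\mu)$. Since $ps_p+\frac{np}2=a+\frac{np}2=2$, we deduce
\begin{equation}\label{sup2}
\int_{T_1\lambda^2}^1\tau^{-a}\|w\|_\infty^p\,d\tau\le C_*\int_{T_1\lambda^2}^1\big(\lambda^2\tau^{-2}+\mu^p\tau^{-a}\big)d\tau\le\frac{C_*}{T_1}+o(1).
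\end{equation}

\medskip\noindent\textbf{Step 3: the waves reach their foci.}
On $[\tau_1,1]$ the function $v+w$ solves \eqref{lens} up to the error $e=\tau^{-a}(F(v)-F(v+w))$. By H\"older's inequality and \eqref{sup1},
$$\|e\|_2\lesssim\tau_1^{-a}\big(\|v\|_2^p+\|w\|_2^p\big)\|w\|_2^{1-p}\|w\|_\infty^p=o(\mu).$$
Lemma \ref{stab} with $Z=0$ gives $\|(V-v-w)(\tau_1)\|_2=o(\mu)$.

Let $\omega$ be a Lipschitz cutoff with
\begin{equation}\label{omega}
\omega=0\ \text{ for }|y|\le\tfrac1{4\lambda},\qquad\omega=1\ \text{ for }|y|\geq\tfrac1{2\lambda},\qquad|\nabla\omega|\le4\lambda .
\end{equation}
Since $yv(\tau_1)\in L^2$, we have $\|\omega v(\tau_1)\|_2=o(\lambda)=o(\mu)$. Consequently
$$\|\omega(V-w)(\tau_1)\|_2=o(\mu).$$
We now apply Lemma \ref{ws} on $[T_1\lambda^2,\tau_1]$, with $b=w$ and error $-\tau^{-a}F(w)$. Both $\Gamma$ and the error are controlled by \eqref{sup2}, and the term containing $\nabla\omega$ is controlled by \eqref{grad}. The result is
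\begin{equation}\label{arrive}
\|\omega(V-w)(T_1\lambda^2)\|_2\le C_*\mu\big(T_1^{-1}+\tau_1^{1-a/2}\big)+o(\mu)\le\frac\epsilon8\mu+o(\mu),
\end{equation}
where we have now fixed $T_1$ and $\tau_1$ so that the last inequality and \eqref{free} hold.

\medskip\noindent\textbf{Step 4: most of the copies are undisturbed.}
The balls $\Omega_k=\{|y-y^k|<\frac12\}$ are disjoint, and $\omega=1$ on each of them. By \eqref{scale}, the functions
$$U^k(\sigma,z)=\lambda^{\frac n2-s_p}V(\lambda^2\sigma,y^k+\lambda z)$$
solve \eqref{lens}. With $R=\frac1{8\lambda}$, the ball $\Omega_k$ corresponds to $\{|z|<4R\}$. Let $\eta_k$ be the left side of \eqref{hyp} for $U=U^k$.

At time $T_1\lambda^2$, the summands of $w$ other than the $k$-th are smaller on $\Omega_k$ than any power of $\lambda$. Changing variables and using \eqref{free}, we therefore have, uniformly in $k$,
\begin{align*}
\eta_k\le{}&\frac\epsilon8+o(1)+\lambda^{-s_p}\|(V-w)(T_1\lambda^2)\|_{L^2(\Omega_k)}\\
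&+C\lambda^{-s_p}\int_0^{T_1\lambda^2}\|V(\tau)\|_{H^1(\Omega_k)}\,d\tau .
\end{align*}
We take the $\ell^2$ norm in $k$. By Minkowski's inequality, \eqref{arrive} and \eqref{grad},
$$\Big(\frac1K\sum_{k=1}^K\eta_k^2\Big)^{1/2}\le\frac\epsilon4+o(1)+C_*T_1^{1-a/2}\lambda^{1-a}.$$
Since $a<1$, the right side is at most $\epsilon/2$ for small $\lambda$. Then $\eta_k\le\epsilon$ for at least $K/2$ values of $k$. For small $\lambda$ we also have $\|B(T_1)\|_{L^2(|z|>R)}\le\epsilon$, and both $\varphi$ and $D_{-\theta}\varphi$ are supported in $\{|z|<2R\}$. Hence \eqref{good} holds for at least $K/2$ of the solutions $U^k$.

\medskip\noindent\textbf{Step 5: conclusion.}
For each such $k$, the Cauchy--Schwarz inequality and scaling give $\|D_{\lambda\theta}V_+\|_{L^2(\Omega_k)}\geq\lambda^{s_p}\gamma$. Summing the squares, we obtain
$$[V_+]_s\geq\frac{(K/2)^{1/2}\lambda^{s_p}\gamma}{|\lambda\theta|^s}=\frac{AN\mu\lambda^{-s}}{2\sqrt2}.$$
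By \eqref{mu}, this exceeds $A\delta/4$ when $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
For $m\in\mathbb N$ let
$$\mathcal O_m=\{v(1)\in\Sigma^s:\ [v_+]_s>m\},$$
where the value $+\infty$ is allowed. The quantity $[v_+]_s$ is the supremum of $|\theta|^{-s}\langle v_+,D_{-\theta}\varphi\rangle$ over $\theta\neq0$ and test functions with $\|\varphi\|_2=1$. So $\mathcal O_m$ is open by Lemma \ref{limit}. It is dense by Proposition \ref{infl}, since $\Sigma$ is dense in $\Sigma^s$. By Baire's theorem $\bigcap_m\mathcal O_m$ is a dense $G_\delta$ set, and on this set $v_+\notin H^s$.

By \eqref{dict} and \eqref{dict2}, $u_+\notin\Sigma^s$ for all $u_0$ in a dense $G_\delta$ set $\mathcal G\subset\Sigma^s$. By the symmetry $u(t)\mapsto\bar u(-t)$, we have $u_-\notin\Sigma^s$ whenever $\bar u_0\in\mathcal G$. Both conditions hold on a dense $G_\delta$ set. Finally, if $e^{-it\Delta}u(t)$ were bounded in $\Sigma^s$ along some sequence $t\to\pm\infty$, its weak limit $u_\pm$ would belong to $\Sigma^s$.
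\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $s=1$ in Theorem \ref{rough}. By conservation of mass and energy, $e^{-it\Delta}u(t)$ is bounded in $H^1$, and $u_\pm\in H^1$. So it is the weighted part of the norm that diverges.
\end{proof}

\section{Failure of the wave operators}

In this section $s=1$, so that $1<s_p<\frac n2$. We first construct the profile of the slab. Fix an even function $\phi\in C_c^\infty((-1,1))$ with $\|\phi\|_2=1$. For $\kappa>0$ let $f_\kappa$ be the solution of \eqref{lens} on $[0,1]\times\R$ with $f_\kappa(0)=\kappa\phi$.

This solution exists in $C([0,1];H^1(\R))$. Indeed, $\tau^{-a}$ is integrable, and on bounded subsets of $H^1(\R)$ the map $F$ is bounded in $H^1$ and Lipschitz in $L^2$. So the usual contraction argument applies near $\tau=0$, and \eqref{en1} continues the solution. It is even, and has finite variance by \eqref{moment}. Let $\rho_\kappa=\kappa^{-2}|f_\kappa|^2$, which is a probability density at each time.

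\begin{lem}\label{slab}
We have $\int_0^\infty x\rho_\kappa(1,x)\,dx\to\infty$ as $\kappa\to\infty$.
\end{lem}

\begin{proof}
Let $Y(\tau)=\int(1+x^2)^{1/2}\rho_\kappa\,dx$, so that $Y(0)\le2$. Since $\rho_\kappa$ is even, it suffices to show that $Y(1)\to\infty$. By \eqref{virial}, on $(0,1]$,
\begin{equation}\label{Y}
Y''\geq\frac{2p}{p+2}\kappa^p\int(1+x^2)^{-3/2}\rho_\kappa^{1+\frac p2}\,dx-C .
\end{equation}
Suppose that $Y(1)$ is bounded along a sequence $\kappa\to\infty$. Since $Y''\geq-C$, we then have $Y\le M$ on $[0,1]$, with $M$ independent of $\kappa$. At each time, at least half of the mass of $\rho_\kappa$ lies in $[-2M,2M]$. By H\"older's inequality and \eqref{Y}, $Y''\geq c(M)\kappa^p-C$ with $c(M)>0$. For large $\kappa$ this contradicts $0\le Y\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $m\in\mathbb N$ let
$$\mathcal R_m=\Sigma\cap\{v_+:\ \|v(1)\|_\Sigma\le m\}.$$
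Closed balls of $\Sigma$ are compact in $L^2$, so $\mathcal R_m$ is closed in $\Sigma$ by Lemma \ref{limit}. By Baire's theorem, \eqref{dict}, \eqref{dict2} and time reversal, it is enough to prove that each $\mathcal R_m$ has empty interior. Suppose instead that $\mathcal R_m$ contains a neighborhood of some $\phi_0\in C_c^\infty(\R^n)$.

\medskip\noindent\textbf{Step 1: the final state.}
Write $y=(y_1,y')$. Given $\delta,\kappa>0$ and a small $\lambda>0$, put $\xi=3/\lambda$ and define $L$ by
$$\lambda^{2s_p}\kappa^2(2L)^{n-1}=\delta^2\lambda^2 .$$
Since $0<2s_p-2<n-1$, we have $L\to\infty$ and $\lambda L\to0$ as $\lambda\to0$. Let $\zeta$ be a cutoff to $[-L,L]^{n-1}$ as in the proof of Proposition \ref{amp}. For $0\le\tau\le\lambda^2$ define
$$b(\tau,y)=\lambda^{s_p-\frac n2}f_\kappa\Big(\frac\tau{\lambda^2},\frac{y_1-\xi}\lambda\Big)\zeta\Big(\frac{y'}\lambda\Big).$$
For $\lambda$ small, depending on $\delta$ and $\kappa$,
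$$\|b\|_2=(1+o(1))\delta\lambda,\qquad\|b(0)\|_\Sigma\le C(\phi)\delta .$$
We may thus fix $\delta>0$, independently of $\kappa$, so that $\phi_0+b(0)\in\mathcal R_m$ for small $\lambda$. Let $V$ be any solution with $\|V(1)\|_\Sigma\le m$ and $V_+=\phi_0+b(0)$. By \eqref{apriori} and \eqref{moment},
\begin{equation}\label{bd}
\|\nabla V(\tau)\|_2\le C(m)\tau^{-a/2},\qquad\|yV(\tau)\|_2\le C(m),\qquad0<\tau\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2: the slab starts to expand.}
The function $b$ solves \eqref{lens} up to an error $e$ supported in the transition layer of $\zeta$. By scaling,
$$\int_0^{\lambda^2}\tau^{-a}\|b\|_\infty^p\,d\tau\le C(\kappa),\qquad\int_0^{\lambda^2}\|e\|_2\,d\tau\le C(\kappa)\lambda^{s_p}L^{\frac{n-2}2}=o(\lambda),$$
and $\|\nabla b\|_2\le C(\kappa)\delta$. Take $\omega$ as in \eqref{omega}. By \eqref{bd},
$$\int_0^{\lambda^2}\|\nabla\omega\cdot\nabla(V-b)\|_2\,d\tau=O(\lambda^{3-a})=o(\lambda).$$
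For small $\lambda$ we have $\omega\phi_0=0$, so $\omega(V-b)(\tau)\to0$ in $L^2$ as $\tau\to0$ by Lemma \ref{limit}. Hence Lemma \ref{ws} gives
\begin{equation}\label{close}
\|\omega(V-b)(\lambda^2)\|_2=o(\lambda).
\end{equation}

Let $\Theta$ be a smooth convex function with $\Theta(x)=\max(x,0)$ for $|x|\geq1$. Then $\Theta(x)\geq\max(x,0)$ for all $x$. Set
$$\ell(\tau)=\lambda+\frac\tau\lambda,\qquad\Psi(\tau,y_1)=\ell(\tau)\,\Theta\Big(\frac{y_1-\xi}{\ell(\tau)}\Big),\qquad I(\tau)=\int\Psi|V|^2dy .$$
By \eqref{bd} and Lemma \ref{limit}, $I$ extends continuously to $\tau=0$, with $V_+$ in place of $V$. The weight $\Psi(0,\cdot)$ vanishes on the support of $\phi_0$, and is at most $\lambda$ on that of $b(0)$. Therefore
\begin{equation}\label{I0}
I(0)\le(1+o(1))\delta^2\lambda^3 .
\end{equation}
For each $X>0$, $\Psi$ is bounded below by $\min(\max(y_1-\xi,0),\lambda X)$, and $\omega=1$ on the support of this function. Using \eqref{close}, and then letting $X\to\infty$, we get
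\begin{equation}\label{I1}
\liminf_{\lambda\to0}\lambda^{-3}I(\lambda^2)\geq\delta^2\int_0^\infty x\rho_\kappa(1,x)\,dx .
\end{equation}

\medskip\noindent\textbf{Step 3: the expansion persists.}
Since $\ell$ is affine and positive, $\Psi$ is jointly convex. For $\tau\le1$ it is supported in $\{y_1\geq1/\lambda\}$, and it satisfies $\Psi\le|y|$. By \eqref{bd} and \eqref{virial},
$$I(1)\le C(m)\lambda,\qquad I''\geq-C\ell^{-3}\int_{|y|\geq1/\lambda}|V|^2\geq-C(m)\lambda^2\ell^{-3}.$$
As $\int_0^1\ell^{-3}d\tau\le\lambda^{-1}$, it follows that $I'(\tau)\le I'(\tau')+C(m)\lambda$ whenever $0<\tau<\tau'\le1$. We average over $\tau\in(0,\lambda^2)$ and $\tau'\in(\lambda^2,1)$. Since $I\geq0$, this yields
$$\frac{I(\lambda^2)-I(0)}{\lambda^2}\le\frac{I(1)-I(\lambda^2)}{1-\lambda^2}+C(m)\lambda\le C(m)\lambda .$$
Combining this with \eqref{I0} and \eqref{I1}, we arrive at
$$\int_0^\infty x\rho_\kappa(1,x)\,dx\le1+C(m)\delta^{-2}.$$
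The right side does not depend on $\kappa$. This contradicts Lemma \ref{slab} and completes the proof.
\end{proof}

\end{document}
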